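\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\CP}{\mathbb C P}
\newcommand{\HP}{\mathbb H P}
\newcommand{\OP}{\mathbb O P}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Closed geodesics on rank-one symmetric spaces: a short proof]{A short proof of the infinitude of closed geodesic images on simply connected compact rank-one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of OpenAI and Chen--Deng--Zhang
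that every smooth Riemannian metric on $S^n$ $(n\ge2)$, $\CP^m$,
$\HP^m$, or $\OP^2$ has infinitely many prime closed geodesics with
distinct images. We keep their strategy of comparing a length sublevel
with its double. The main new observation is that one fixed power of
the generator of $H^1(B\mathbb Z/2)$ annihilates the
reflection-equivariant cohomology of every sublevel, relative to the
constant loops. This makes it unnecessary to study the Morse indices of
the given metric. The uniform filling estimate is obtained by evaluating
one cohomology class on the boundary of a square, and the required
equivariant classes come from a degree count. The same argument covers
all the manifolds, including $S^2$ and $S^3$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem and the case of bounded Betti numbers}

This paper gives a short proof of a recent multiplicity theorem for
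closed geodesics. A closed geodesic is \emph{prime} if it is nonconstant
and does not cover a shorter one. Gromoll and Meyer~\cite{GM} showed
that a closed simply connected manifold has infinitely many prime closed
geodesics with distinct images whenever the Betti numbers of its free
loop space are unbounded. By Vigu\'e-Poirrier and Sullivan~\cite{VPS},
this applies unless the rational cohomology ring has a single generator.
Spheres and projective spaces are the basic examples left out. The
two-sphere was settled by Bangert~\cite{Bangert} and
Franks~\cite{Franks} with methods of surface dynamics, and the other
cases stayed open until 2026.

\subsection{The main statement}

The following theorem is due to OpenAI~\cite{OpenAI} for spheres of
dimension at least three, and to Chen, Deng, and Zhang~\cite{CDZ1} for
the remaining projective spaces.

\begin{theorem}\label{thm:main}
Let $M$ be diffeomorphic to $S^n$ $(n\ge2)$, $\CP^m$ $(m\ge1)$,
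$\HP^m$ $(m\ge1)$, or $\OP^2$. Every smooth Riemannian metric on $M$
has infinitely many prime closed geodesics with pairwise distinct
images.
\end{theorem}

\subsection{Relation to earlier proofs and scope of the contribution}

Our plan is that of \cite{OpenAI,CDZ1}. One counts the
reflection-equivariant classes of a sublevel which do not extend to the
whole loop space. If there are finitely many prime images, this count is
bounded. It cannot decrease when the level is doubled, and an evaluation
class forces it to increase at suitable levels. From \cite{CDZ1} we also
take the square of cuts on based loops and the use of a finite cover to
reach free loops. What is new is the way the three long parts of that
proof are carried out. Section numbers refer to the first version of
\cite{CDZ1}.

\begin{enumerate}
\item The bound on the count is derived in \cite[\S\S6.1--6.3]{CDZ1}
from index iteration, compatible local index pairs, a summed defect
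function, and an analysis of degree gaps. We replace this by the
nilpotence statement of Lemma~\ref{lem:nilpotent}, whose proof is one
homotopy. The only local information needed for the bound is then the
classical estimate of Gromoll and Meyer.
\item The filling estimate in \cite[\S2]{CDZ1} uses chain-level cut
operators, Goresky--Hingston powers, and quantitative homotopy theory in
low degrees. We choose the test class to vanish on the whole sublevel
containing the given cycle. The square then fills the cycle in one step,
and the argument takes place in homology
(Proposition~\ref{prop:filling}).
\item The equivariant modules are computed in \cite[\S\S4--5]{CDZ1}
separately for spheres and for each kind of projective space. We isolate
the one property that is needed and prove it for all of them together,
without computing the modules (Proposition~\ref{prop:classes}).
\end{enumerate}

Wang~\cite{Wang} and Chen, Deng, and Zhang~\cite{CDZ2} have since proved
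the stronger theorem that the conclusion holds for every closed manifold
of dimension at least two with finite fundamental group. Their proofs
combine filling and resonance estimates at a large odd prime with a
calculation of the action of reversal on loop-space cohomology. They
require dimension at least four, and they quote
\cite{Bangert,Franks,OpenAI} for $S^2$ and $S^3$. We do not reprove that
stronger theorem. Our module count in Section~\ref{sec:doubling} and the
first step of Section~\ref{sec:proof} have the same form as their
odd-primary counterparts \cite[Proposition~2.2 and (3.6)]{CDZ2}.

\subsection{String topology, Smith theory, and related work}

Lemma~\ref{lem:nilpotent} is an equivariant and filtered version of the
argument by which Tamanoi~\cite{Tamanoi} showed that the loop coproduct
is almost trivial; see also \cite{Menichi}. The cut in
Section~\ref{sec:based} is one component of the Goresky--Hingston
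coproduct~\cite{GH}. Lemma~\ref{lem:levels} is a weak form of the
resonance theorem of Hingston and Rademacher~\cite{HR}, which has been
extended in \cite{COS,CDZ1}. Shelukhin and Zhang~\cite{SZ} obtain a
filling bound on spheres from Rabinowitz Floer homology, assuming
finitely many prime orbits with nonzero mean indices. Playing such a
bound against a Smith inequality goes back to
Shelukhin~\cite{Shelukhin}, and for Reeb flows to \c{C}ineli, Ginzburg,
and G\"urel~\cite{CGG}. Equivariant Morse theory for the symmetric
metrics was developed by Hingston~\cite{Hingston}.

\subsection{Path spaces, symmetries, and supports}\label{subsec:conventions}

All coefficients are $\F$. For $M$ as in Theorem~\ref{thm:main} write
\[
 H^*(M)=\F[\eta]/(\eta^{m+1}),\qquad d=|\eta|,\qquad
 n=\dim M=md,\qquad \nu=n+d-2 .
\]
A sphere has $m=1$. In all cases $2\le d\le n\le\nu$.

\smallskip\noindent\emph{Path spaces.}
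Paths are of class $H^1$ and are parametrized by $I=[0,1]$. Subarcs are
rescaled linearly, and the pieces of a concatenation receive equal time.
Changing these times, or dropping a constant piece, is a
length-preserving homotopy. The short geodesic between nearby points
$p,q$ is written $[p,q]$. Let $\Lambda$ be the free loop space,
$M\subset\Lambda$ the constant loops, and $\Omega_{pq}$ the space of
paths from $p$ to $q$. Length and energy are denoted by $\ell$ and
$E=\int|\dot\gamma|^2$. For a space $X$ of paths and $0<a\le\infty$, put
$X^a=\{\gamma\in X:\ell(\gamma)<a\}$. A number $a>0$ is \emph{regular}
if no closed geodesic has length $a$. In that case $a/2$ is regular too.

For finite $a$ and large $N$, the geodesic polygons with vertices at the
times $i/N$ and with $E<a^2$ form a deformation retract of $\{E<a^2\}$,
both in $\Lambda$ and in $\Omega_{pq}$; see \cite[\S16]{Milnor} and
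\cite{Klingenberg}. This \emph{polygon model} is a relatively compact
open subset of a finite-dimensional manifold of polygons. For $\Lambda$
and regular $a$, it is the interior of a compact manifold with boundary.

The inclusion $\{E<a^2\}\subset\{\ell<a\}$ is a weak equivalence. To see
this, deform a compact family in $\{\ell<a\}$ into $N$-gons without
increasing $\ell$ or $E$. If the sides have lengths $\ell_i$, move their
times $t_i$ linearly from $1/N$ to
$(\ell_i+\varepsilon)/(\ell+N\varepsilon)$. The energy
$\sum\ell_i^2/t_i$ is convex along this motion, and its final value is
at most $\ell(\ell+N\varepsilon)<a^2$ for small $\varepsilon$. So the
family ends in $\{E<a^2\}$, and members which start there stay there. An
equivariant map that is a weak equivalence induces an isomorphism in
Borel cohomology. We may therefore use length sublevels, energy
sublevels, and polygon models interchangeably.

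\smallskip\noindent\emph{Symmetries.}
Let $(\rho\gamma)(t)=\gamma(-t)$ and $(\tau\gamma)(t)=\gamma(t+\frac12)$,
and put $R=\langle\rho\rangle$ and $K=\langle\rho,\tau\rangle$. Let
$v,w\in H^1(BK)$ be the characters with kernels $R$ and
$\langle\tau\rangle$, respectively. We also write $w$ for the generator
of $H^1(BR)$. The Borel cohomology of any invariant pair fits into exact
Gysin sequences
\begin{gather}
 H^j\longrightarrow H_R^j\xrightarrow{\ w\ }H_R^{j+1},
 \label{eq:gysin-R}\\
 H_K^{j-1}\xrightarrow{\ v\ }H_K^j\xrightarrow{\ \res\ }H_R^j
 \xrightarrow{\ \tr\ }H_K^j\xrightarrow{\ v\ }H_K^{j+1}.
 \label{eq:gysin-K}
\end{gather}
The transfer satisfies $\res\tr=1+\tau^*$ and
$\tr(x\cdot\res\kappa)=\tr(x)\kappa$. Set
\[
 B_a=H_R^*(\Lambda^a,M),\qquad V_a=\im(B_\infty\to B_a),\qquad
 T(a)=\dim B_a/V_a .
\]
Evaluation at zero is an $R$-invariant retraction onto $M$. Hence $B_a$
is the kernel of $H_R^*(\Lambda^a)\to H_R^*(M)$, and
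$h=\ev_0^*\eta\in H_R^d(\Lambda)$ is defined. Traversing loops twice
identifies $\Lambda^{a/2}$ with the fixed set $(\Lambda^a)^\tau$ as an
$R$-space. Restriction to this fixed set gives
\[
 \iota_a:H_K^*(\Lambda^a,M)\longrightarrow B_{a/2}[v],
 \qquad W_a=\res(\ker\iota_a)\subset B_a .
\]
By naturality, $W_\infty$ restricts into $W_a$.

\smallskip\noindent\emph{Supports.}
A class \emph{supported on} a closed set $F\subset X$ is an element of
$H^*(X,X\setminus F)$. By excision this group is $H^*(O,O\setminus F)$
for any open $O\supset F$. Such a class can therefore be multiplied by a
class defined only on $O$. If the second factor is supported on $F'$,
the product is supported on $F\cap F'$. The same holds equivariantly.
Likewise, its cap product with an element of $H_*(X,X\setminus F)$ lies
in $H_*(O)$. These operations are natural and commute with enlarging the
support.

Let $\mathbb Z/2$ interchange the factors of $M\times M$, and let
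$\delta$ be the equivariant Thom class of the diagonal. It has degree
$n$ and is supported on the diagonal. We use the same letter for the
underlying ordinary class. The involution acts by $-1$ on the normal
bundle $TM$, so the restriction of $\delta$ to the diagonal is
\begin{equation}\label{eq:euler}
 e(\omega)=\sum_{i=0}^n w_i(M)\,\omega^{n-i},
\end{equation}
where $\omega$ generates $H^1(B\mathbb Z/2)$. This polynomial divides
$\omega^{2n}$: the other factor is the same expression in the dual
Stiefel--Whitney classes.

\subsection{The plan of the proof}

Section~\ref{sec:based} proves the filling estimate for based loops.
Section~\ref{sec:free} carries it over to the groups $B_a$, and shows
that a class which extends over a fixed additional length extends to
all of $\Lambda$. Section~\ref{sec:classes} proves the identity
$B_\infty=\res H_K^*(\Lambda,M)+hW_\infty$. Each of these three sections
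turns on one use of the class $\delta$. Section~\ref{sec:doubling}
deduces that
\[
 T(a)\ge T(a/2)+\dim\ker(h|_{W_a}).
\]
All of this holds for an arbitrary metric. Finiteness is assumed only in
Section~\ref{sec:proof}, where it makes $T$ bounded and makes the last
term positive at a sequence of levels with bounded gaps.

\section{Filling cycles in the based loop space}\label{sec:based}

The aim of this section is Proposition~\ref{prop:filling}. We first find
homology classes which stay nonzero after a cut and lose only a bounded
amount of length in the process. We then use one of them to fill a given
cycle.

A \emph{bounded equivalence} between spaces of paths is a homotopy
equivalence such that the map, an inverse, and the two homotopies
increase length by at most a constant. Attaching fixed paths at the ends
gives bounded equivalences among all the spaces $\Omega_{pq}$. For
$0\ne x\in H_*(X)$, the \emph{critical level} $c(x)$ is the infimum of
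those $a$ for which $x$ comes from $H_*(X^a)$. A bounded equivalence
changes critical levels by a bounded amount. Fix two points $p\ne q$.

\subsection{Pontryagin classes and their critical levels}

We recall the following standard calculation.

\begin{lemma}[Pontryagin classes]\label{lem:algebra}
There are classes $u$ and $y$, of degrees $d-1$ and $\nu$, such that the
products $y^k$ and $uy^k$, $k\ge0$, form a basis of $H_*(\Omega_{pp})$.
The cohomology class $u^*$ dual to $u$ satisfies $u^*\cap uy^k=y^k$.
\end{lemma}
\begin{proof}
The cobar construction~\cite{Adams}, filtered by word length, gives a
spectral sequence of algebras from
$\operatorname{Ext}_{H^*(M)}(\F,\F)$ to $H_*(\Omega_{pp})$. For a
truncated polynomial ring, this Ext algebra is $\F[u,y]/(u^2)$ if
$m\ge2$, and $\F[u]$ if $m=1$. In the second case put $y=u^2$. The
classes $u,y$ have word lengths $1,2$, and all longer words have degree
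greater than $\nu$. The remaining differentials raise word length by at
least two and lower the degree, so they vanish. This gives the basis.

The class $u^*$ has the least positive degree and is therefore
primitive. Thus $u^*\cap{}$ is a derivation, and it sends $u$ to $1$. It
kills $y$, because $y=u^2$ if $m=1$, and $H_{n-1}(\Omega_{pp})=0$ if
$m\ge2$.
\end{proof}

On $\Omega_{pp}^b\times I$ consider $f_0(\zeta,t)=(q,\zeta(t))$. The
class $f_0^*\delta$ is supported on $\{\zeta(t)=q\}$, a set which avoids
$t=0$ and $t=1$. Near this set the path
$A_0(\zeta,t)=[q,\zeta(t)]\cdot\zeta|_{[t,1]}$ is defined and is shorter
than $b$. We obtain a map
\[
 \cut:H_j(\Omega_{pp}^b)\longrightarrow H_{j+1-n}(\Omega_{qp}^b),
 \qquad \cut Y=A_{0*}\bigl(f_0^*\delta\cap(Y\times[I])\bigr),
\]
which is natural in $b\le\infty$.

\begin{lemma}[The cut of a power]\label{lem:cut}
For $r\ge1$, the class $\cut y^r\in H_*(\Omega_{qp})$ is nonzero.
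\end{lemma}
\begin{proof}
Let $P\to M$ be the fibration of continuous paths ending at $p$, with
fibres $P_x\simeq\Omega_{xp}$. The map $(\zeta,t)\mapsto\zeta|_{[t,1]}$
sends $y^r\times[I]$ to a class in $H_{r\nu+1}(P,P_p)$. This class is
nonzero, since its boundary is $y^r$. Its image under
\[
 H_{r\nu+1}(P,P_p)\longrightarrow H_{r\nu+1}(P,P\setminus P_q)
 \cong H_{r\nu+1-n}(P_q)
\]
is $\cut y^r$; the last map is the Thom isomorphism over a ball around
$q$. So it suffices to show that $H_{r\nu+1}(P\setminus P_q,P_p)=0$. In
the Serre spectral sequence, the terms of this total degree are
\[
 H_i(M\setminus\{q\},p)\otimes H_{r\nu+1-i}(\Omega_{pp}).
\]
The first factor vanishes unless $1<i<n$. For such $i$, the degree of
the second factor lies strictly between $|uy^{r-1}|=r\nu+1-n$ and
$|y^r|=r\nu$. That factor is then zero by Lemma~\ref{lem:algebra}.
\end{proof}

Put $\phi(j)=c(y^{\lfloor j/\nu\rfloor})$ for $j\ge0$, and $\phi(j)=0$
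for $j<0$.

\begin{lemma}[Critical levels]\label{lem:levels}
The sequence $\phi(j)$ tends to infinity, and its steps
$|\phi(j+1)-\phi(j)|$ are bounded. For any endpoints $p',q'$, the
numbers $|c(x)-\phi(j)|$ are bounded over all $j$ and all nonzero
$x\in H_j(\Omega_{p'q'})$.
\end{lemma}
\begin{proof}
By the polygon model, a sublevel has no homology in high degrees. Hence
$\phi(j)\to\infty$. By Lemma~\ref{lem:cut}, a bounded equivalence
$\Omega_{qp}\to\Omega_{pp}$ takes $\cut y^{k+1}$ to $uy^k$. Using in
turn the cap product with $u^*$, the cut, and concatenation, we get
\[
 c(y^k)\le c(uy^k)\le c(y^{k+1})+L\le c(y^k)+c(y)+L
\]
with $L$ independent of $k$. The other assertions follow.
\end{proof}

\subsection{The square of cuts}

We shall use the usual compatibility of cap and cross products in the
following form. Let $\alpha$ be a class on $X_2\times I$ whose support
avoids $X_2\times\partial I$. Let $O$ be an open neighborhood of the
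support, and let $\beta\in H^*(X_1\times O)$. For $z_i\in H_*(X_i)$,
\begin{equation}\label{eq:edge}
 \langle\alpha\beta,\,z_1\times z_2\times[I]\rangle
 =\langle\beta,\,z_1\times\mu\rangle,
 \qquad \mu=\alpha\cap(z_2\times[I])\in H_*(O).
\end{equation}

\begin{proposition}[Uniform filling]\label{prop:filling}
There is a constant $C$, independent of $a$ and $j$, such that every
$z\in H_j(\Omega_{qq}^a)$ which vanishes in $H_j(\Omega_{qq})$ vanishes
in $H_j(\Omega_{qq}^{a+C})$.
\end{proposition}
\begin{proof}
\emph{The auxiliary classes.}
Let $r\ge1$ be the least integer such that $\cut y^r$ does not come from
$H_*(\Omega_{qp}^a)$. It exists by Lemmas~\ref{lem:cut}
and~\ref{lem:levels}. Choose
\[
 \theta\in H^{r\nu+1-n}(\Omega_{qp},\Omega_{qp}^a)
 \quad\text{with}\quad\langle\theta,\cut y^r\rangle=1 .
\]
Either $r=1$ or $c(\cut y^{r-1})\le a$. By Lemma~\ref{lem:levels}, $y^r$
therefore comes from a class $Y\in H_{r\nu}(\Omega_{pp}^b)$, where
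$b=a+C_0$ and $C_0>0$ does not depend on $a$.

\smallskip\noindent\emph{A class on the square.}
For $(\xi,\zeta,s,t)\in\Omega_{qq}^a\times\Omega_{pp}^b\times I^2$ put
$f=(\xi(s),\zeta(t))$. Where these two points are close, exchange the
tails of the loops:
\[
 A=\xi|_{[0,s]}\cdot[\xi(s),\zeta(t)]\cdot\zeta|_{[t,1]}\in\Omega_{qp},
 \qquad
 A'=\zeta|_{[0,t]}\cdot[\zeta(t),\xi(s)]\cdot\xi|_{[s,1]}\in\Omega_{pq}.
\]
The class $f^*\delta\cdot A^*\theta$ is supported on the closed set
\[
 F=\{\xi(s)=\zeta(t),\ \ell(A)\ge a\}.
\]
On $F$ we have $\ell(A')=\ell(\xi)+\ell(\zeta)-\ell(A)<b$, so $A'$ maps
a neighborhood of $F$ into $\Omega_{pq}^b$. Every
$\psi\in H^j(\Omega_{pq}^b)$ thus gives a class
\[
 \Xi=f^*\delta\cdot A^*\theta\cdot A'^*\psi
\]
of degree $j+r\nu+1$, supported on $F$. It vanishes on the
null-homologous class $z\times Y\times[\partial I^2]$. Since $p\ne q$,
the set $F$ avoids the corners of the square. Hence $\Xi$ can be
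evaluated on each edge separately, and the four values add up to zero.

\smallskip\noindent\emph{The edge $t=1$.}
Here $\xi(s)=\zeta(t)$ implies $\ell(A)\le\ell(\xi)<a$. So this edge
misses $F$, and its value is zero.

\smallskip\noindent\emph{The edge $t=0$.}
Here $f$ and $A'$ do not depend on $\zeta$, and $\ell(A')<b$ on all of
$\{\xi(s)=p\}$. Enlarge the support to that set and apply
\eqref{eq:edge} with $\alpha=f^*\delta\cdot A'^*\psi$,
$\beta=A^*\theta$, and $z_2=z$. The class $\mu$ has degree $1-n<0$, so
the value is zero.

\smallskip\noindent\emph{The edge $s=1$.}
Here $f$ and $A'$ do not depend on $\xi$, and $\ell(A')<b$ on all of
$\{\zeta(t)=q\}$. With $\alpha$ and $\beta$ as before and $z_2=Y$, the
value is $\langle A^*\theta,z\times\mu\rangle$. The map $A$ extends from
$\Omega_{qq}^a\times O$ to $\Omega_{qq}\times O$, where $z\times\mu$
vanishes. So the value is zero.

\smallskip\noindent\emph{The edge $s=0$.}
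Here $f=f_0$, and $A$ is $A_0$ preceded by a constant piece. Apply
\eqref{eq:edge} with $\alpha=f^*\delta\cdot A^*\theta$,
$\beta=A'^*\psi$, and $z_2=Y$. On the support of $\alpha$ we have
$\ell(\zeta|_{[0,t]})<b-a=C_0$. We may therefore take for $O$ the set of
$(\zeta,t)$ at which $\sigma=\zeta|_{[0,t]}\cdot[\zeta(t),q]$ is defined
and shorter than $C_0$. On $\Omega_{qq}^a\times O$ we have
$A'=\sigma\cdot\xi$. The class $\mu$ lies in $H_0(O)$ and has
augmentation $\langle\theta,\cut y^r\rangle=1$. It is thus a sum of an
odd number of points. These give paths $\sigma_i\in\Omega_{pq}^{C_0}$,
independent of $\psi$, and the value is
$\sum_i\langle\psi,\sigma_i\cdot z\rangle$.

\smallskip\noindent\emph{Conclusion.}
The last value must be zero for every $\psi$. Hence
$\sum_i\sigma_i\cdot z=0$ in $H_j(\Omega_{pq}^{a+C_0})$. The space
$\Omega_{pq}$ is connected and the polygon model is relatively compact,
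so $\Omega_{pq}^{C_0}$ lies in one path component of $\Omega_{pq}^{C_1}$
for some fixed $C_1\ge C_0$. At level $a+C_1$ the classes
$\sigma_i\cdot z$ are all equal. Their number is odd, so
$\sigma_1\cdot z=0$ there. Attaching the reverse of $\sigma_1$ and
retracting the doubled path gives $z=0$ at level $a+2C_1$.
\end{proof}

\section{From based loops to reflection-equivariant cohomology}
\label{sec:free}

We now transfer the preceding estimates to the groups $B_a$; the result
is Proposition~\ref{prop:filtration}. Each exact sequence used in the
transfer costs a constant, so only a bounded number of them may occur.
For the passage to Borel cohomology, this is guaranteed by the next
lemma.

\subsection{Nilpotence of the reflection class}

Let $e(w)\in H_R^n(\Lambda)$ be the polynomial \eqref{eq:euler}, with
its coefficients pulled back by $\ev_0$. The following statement holds
on every closed Riemannian $n$-manifold.

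\begin{lemma}[Uniform nilpotence]\label{lem:nilpotent}
For $0<a\le\infty$ we have $e(w)B_a=0$. In particular $w^{2n}B_a=0$.
\end{lemma}
\begin{proof}
Let $R$ act on $\Lambda^a\times[0,\frac12]$ through the first factor.
The map $f(\gamma,t)=(\gamma(t),\gamma(1-t))$ turns $\rho$ into the
interchange of factors. So $f^*\delta$ is an $R$-equivariant class
supported on $F=\{\gamma(t)=\gamma(1-t)\}$. Near $F$, let $o$ be the
midpoint of $[\gamma(t),\gamma(1-t)]$ and put
\[
 A(\gamma,t)=[o,\gamma(t)]\cdot\gamma|_{[t,1-t]}\cdot[\gamma(1-t),o].
\]
This map is $R$-equivariant. On $F$ we have $\ell(A)\le\ell(\gamma)<a$,
so $A$ maps an invariant neighborhood of $F$ into $\Lambda^a$.

For $x\in B_a\subset H_R^*(\Lambda^a)$, the product
$f^*\delta\cdot A^*x$ therefore defines a class in
$H_R^*(\Lambda^a\times[0,\frac12])$. Its restrictions to the two ends
agree, and both ends lie in $F$. At $t=0$ the map $A$ is equivariantly
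homotopic to the identity, and the restriction is $e(w)x$. At
$t=\frac12$ the map $A$ takes values in the constant loops, where $x$
vanishes. Hence $e(w)x=0$.
\end{proof}

By the sequence of the triple $(\Lambda^b,\Lambda^a,M)$, it follows that
\begin{equation}\label{eq:nilpotent-pair}
 w^{4n}H_R^*(\Lambda^b,\Lambda^a)=0\qquad(0<a<b\le\infty).
\end{equation}
For any invariant pair, \eqref{eq:gysin-R} shows that
$\ker w\subset H_R^*$ is a quotient of the ordinary cohomology. The
kernels of the higher powers are built from it by the natural exact
sequences
\begin{equation}\label{eq:kernels}
 0\longrightarrow\ker w^i\longrightarrow\ker w^{i+1}
 \xrightarrow{\ w^i\ }\ker w .
\end{equation}
In particular $B_a$ is finite dimensional for regular $a$, and
\begin{equation}\label{eq:dimension}
 \dim H_R^*(\Lambda^b,\Lambda^a)\le4n\dim H^*(\Lambda^b,\Lambda^a).
\end{equation}

\subsection{Transfer of the length estimates}

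We restate Lemma~\ref{lem:levels} and Proposition~\ref{prop:filling} as
two conditions, each of which passes through exact sequences by itself.
A \emph{system} is a family of graded vector spaces $G_a$, $a>0$, with
compatible restriction maps $G_b\to G_a$ for $a\le b$. It is \emph{small
below} if there is $C\ge0$ such that
\[
 G^j_{a+C}\longrightarrow G^j_a\quad\text{is zero}
\]
whenever $a\le\phi(j)-C$. It is \emph{small above} if, for some $C$,
this map is zero whenever $a\ge\phi(j)+C$. In both definitions $C$ may
be enlarged.

Each condition passes to subsystems and quotients. It is unaffected by a
shift of degrees, since $\phi$ has bounded steps. If $G'\to G\to G''$ is
exact and the outer terms satisfy one of the conditions with constant
$C$, then $G$ satisfies it with constant $2C$. Indeed, one restriction
moves a class into the image of $G'$, and a second one kills it.

\begin{lemma}[Smallness for free loops]\label{lem:small}
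The system $B_a$ is small below, and $H_R^*(\Lambda,\Lambda^a)$ is small
above.
\end{lemma}
\begin{proof}
Call a space $X$ of paths \emph{controlled} if $H^*(X^a)$ is small below
and $H^*(X,X^a)$ is small above. By field duality, this can be tested in
homology.

The space $\Omega=\Omega_{qq}$ is controlled. Let $C$ exceed the
constants of Lemma~\ref{lem:levels} and Proposition~\ref{prop:filling}.
If $a\le\phi(j)-C$, every class of $H_j(\Omega^a)$ vanishes in $\Omega$,
and hence in $\Omega^{a+C}$. The boundary of a class of
$H_j(\Omega,\Omega^a)$ also vanishes in $\Omega^{a+C}$. So the image of
that class in $H_j(\Omega,\Omega^{a+C})$ comes from $H_j(\Omega)$, and
it is zero if $a\ge\phi(j)+C$.

Control is invariant under bounded equivalence. If $X$ and $X'$ are
boundedly equivalent with constant $L$, the inclusion
$X^a\subset X^{a+2L+C}$ factors up to homotopy through
$X'^{\,a+L}\subset X'^{\,a+L+C}$, and the same is true for the pairs.

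If $U\subset M$ is a small convex open set and $x\in U$, then
$\gamma\mapsto[x,\gamma(0)]\cdot\gamma\cdot[\gamma(0),x]$ is a bounded
equivalence $\ev_0^{-1}(U)\to\Omega_{xx}$. So $\ev_0^{-1}(U)$ is
controlled. The same holds for a union of $k$ such sets, by induction
and the Mayer--Vietoris sequences, because
$(U_1\cup\dots\cup U_{k-1})\cap U_k$ is a union of $k-1$ such sets.
Hence $\Lambda$ is controlled.

The subsystem $H^*(\Lambda^a,M)$ of $H^*(\Lambda^a)$ is therefore small
below, and so is its quotient $\ker w\subset B_a$. By
\eqref{eq:kernels}, so is $\ker w^{2n}$, which is all of $B_a$ by
Lemma~\ref{lem:nilpotent}. The pair $(\Lambda,\Lambda^a)$ is treated in
the same way, using \eqref{eq:nilpotent-pair}.
\end{proof}

\begin{proposition}[Equivariant length estimates]\label{prop:filtration}
There is a constant $D$ such that, for all $a>0$ and all $j$:
\begin{enumerate}
\item the image of $B_{a+D}\to B_a$ is $V_a$;
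\item the map $B^j_\infty\to B^j_a$ is zero if $a\le\phi(j)-D$, and
injective if $a\ge\phi(j)+D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C$ serve for both parts of Lemma~\ref{lem:small} and bound the
steps of $\phi$. Put $D=4C$.

For (1), let $x\in B^j_{a+D}$. If $a\le\phi(j)-C$, then $x$ restricts to
zero in $B_a$. Otherwise $a+3C\ge\phi(j+1)+C$. The coboundary of $x$ in
$H_R^{j+1}(\Lambda,\Lambda^{a+D})$ then maps to zero in
$H_R^{j+1}(\Lambda,\Lambda^a)$, so the restriction of $x$ lies in $V_a$.

The first claim of (2) holds because the map factors through
$B^j_{a+C}$. For the second, the kernel is the image of
$H_R^j(\Lambda,\Lambda^a)\to B^j_\infty$. If $a\ge\phi(j)+D$, this
factors through the zero map
$H_R^j(\Lambda,\Lambda^a)\to H_R^j(\Lambda,\Lambda^{a-C})$.
\end{proof}

\section{Odd and even equivariant classes}\label{sec:classes}

This section concerns the whole loop space, whose equivariant cohomology
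does not depend on the metric. We may therefore study it with the
symmetric metric. Put $\lambda_r=d-1+(r-1)\nu$.

\begin{proposition}[Global classes]\label{prop:classes}
We have
\[
 B_\infty=\res H_K^*(\Lambda,M)+hW_\infty .
\]
For every odd $r\ge1$, the space $W_\infty$ contains a nonzero class
$x_r$ of degree $\lambda_r$.
\end{proposition}

We use the following facts about the symmetric metric; see
Ziller~\cite{Ziller} and \cite[\S13]{GH}. All prime geodesics are simple
closed curves of one length. Their $r$th iterates form a nondegenerate
critical manifold $\Sigma_r$ of index $\lambda_r$, which the initial
vector identifies with the unit tangent bundle. The energy is perfect
over $\F$. That is, if $Z_r$ is an energy sublevel just above $\Sigma_r$
and $Z_0$ is one just above $M$, then $H_*(Z_r)\to H_*(\Lambda)$ is
injective for every $r$.

\begin{proof}
\emph{The bottom classes.}
Let $\Gamma$ be $1$, $R$, or $K$. By equivariant Morse--Bott
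theory~\cite{Hingston}, $H_\Gamma^*(Z_r,Z_{r-1})$ is a free
$H_\Gamma^*(\Sigma_r)$-module on the Thom class of the negative bundle,
of degree $\lambda_r$. Classes on $\Lambda$ act through their
restrictions to $\Sigma_r$. Passing to the limit in homology gives
$H_\Gamma^j(\Lambda,Z_r)=0$ for $j<\lambda_{r+1}$. Since
$\lambda_{r+1}-\lambda_r=\nu\ge2$, the Thom class extends uniquely to
$H_\Gamma^{\lambda_r}(\Lambda,Z_{r-1})$ and spans that group. Let
$\kappa_r\in H_K^{\lambda_r}(\Lambda,M)$ be the image of this extension
for $\Gamma=K$, and put $x_r=\res\kappa_r$. By perfection, the ordinary
class underlying $\kappa_r$ is nonzero. In particular $x_r\ne0$.

\smallskip\noindent\emph{Generators of $B_\infty$.}
Reflection reverses the initial vector, so $H_R^*(\Sigma_r)$ is the
cohomology of the projectivized tangent bundle. By the Leray--Hirsch
theorem, this ring is generated by $w$ and $h$. If a class of $B_\infty$
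comes from $H_R^*(\Lambda,Z_{r-1})$, we can therefore subtract an
element of $\F[w,h]x_r$ so that the difference comes from
$H_R^*(\Lambda,Z_r)$. In a fixed degree this process stops. Hence
$B_\infty=\sum_r\F[w,h]x_r$.

Let $S=\res H_K^*(\Lambda)$ and $h'=\tau^*h=\ev_{1/2}^*\eta$. The ring
$S$ contains $w$ and $h+h'=\res\tr h$. The map
\[
 \epsilon=(\ev_0,\ev_{1/2}):\Lambda\longrightarrow M\times M
\]
is equivariant for the homomorphism $K\to K/R=\mathbb Z/2$. Steenrod's
external square lifts $\eta\times\eta$ to
$H_{\mathbb Z/2}^{2d}(M\times M)$ \cite[\S4.L]{Hatcher}, so $S$ also
contains $hh'$. Since $h^2=(h+h')h+hh'$, the space $S+hS$ is a ring.
It follows that
\begin{equation}\label{eq:generation}
 B_\infty=\sum_{r\ge1}(Sx_r+hSx_r).
\end{equation}
Both $\res H_K^*(\Lambda,M)$ and $W_\infty$ are $S$-modules. It remains
to show that $x_r\in W_\infty$ for odd $r$, and that $hx_r$ lies in the
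image of $\res$ for even $r$.

\smallskip\noindent\emph{A vanishing criterion.}
Suppose that $\alpha\in H_K^k(\Lambda)$ has degree $k\le\nu$ and
vanishes on $\Sigma_r$, and that the ordinary class underlying
$\alpha\kappa_r$ is zero. Then $\alpha\kappa_r=0$. Indeed, this product
comes from $H_K^{\lambda_r+k}(\Lambda,Z_r)$, and
$\lambda_r+k\le\lambda_{r+1}$. So it equals $0$ or $\kappa_{r+1}$, and
the latter has a nonzero underlying class.

\smallskip\noindent\emph{Even stages.}
Take $\alpha=\tr h$, of degree $d\le\nu$. It satisfies $v\alpha=0$ by
\eqref{eq:gysin-K}. For even $r$ the involution $\tau$ fixes $\Sigma_r$
pointwise, so multiplication by $v$ is injective on
$H_K^*(\Sigma_r)=H_R^*(\Sigma_r)[v]$. Thus $\alpha$ vanishes on
$\Sigma_r$. Its underlying ordinary class is that of $h+h'$, which is
zero because $\ev_0$ and $\ev_{1/2}$ are homotopic. The criterion gives
$\tr(hx_r)=\alpha\kappa_r=0$. By \eqref{eq:gysin-K}, $hx_r$ is in the
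image of $\res$.

\smallskip\noindent\emph{Odd stages.}
Take $\alpha=\epsilon^*\delta$, of degree $n\le\nu$. For odd $r$, every
$\gamma\in\Sigma_r$ has $\gamma(0)\ne\gamma(\frac12)$, so $\alpha$
vanishes on $\Sigma_r$. Since $\epsilon$ is homotopic to
$(\ev_0,\ev_0)$, the classes $\alpha$ and $e(w)$ have the same
underlying ordinary class, namely $\ev_0^*w_n(M)$. We have $e(w)x_r=0$
by Lemma~\ref{lem:nilpotent}, so the criterion gives
$\alpha\kappa_r=0$. Now $\epsilon$ maps $\Lambda^\tau$ into the
diagonal. There $\alpha$ restricts to $e(v)$, which divides $v^{2n}$.
Hence $v^{2n}\iota_\infty(\kappa_r)=0$ in $B_\infty[v]$. This forces
$\iota_\infty(\kappa_r)=0$, and so $x_r\in W_\infty$.
\end{proof}

\section{The doubling inequality}\label{sec:doubling}

We return to the given metric and compare $T(a)$ with $T(a/2)$. The tool
is the localization theorem \cite[\S3.1]{AP}, in the following form.
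Let a finite group $\Gamma$ act smoothly on a finite-dimensional
manifold $X$, and let $\chi\in H^*(B\Gamma)$ be homogeneous. Let $X'$ be
the set of points on whose stabilizer $\chi$ is not nilpotent. Then
every class of $H_\Gamma^*(X,X')$ is killed by a power of $\chi$.

\begin{lemma}[Restriction to doubled loops]\label{lem:localization}
For regular $a$, the map $\iota_a$ is an isomorphism in all sufficiently
high degrees.
\end{lemma}
\begin{proof}
Write $\mathcal P$ for the pair $(\Lambda^a,(\Lambda^a)^\tau)$. We must
show that $H_K^*(\mathcal P)$ vanishes in high degrees. Since $B_a$ and
$B_{a/2}$ are finite dimensional, so is $H_R^*(\mathcal P)$. Rotation by
a quarter period preserves $\mathcal P$ and conjugates $R$ to
$R'=\langle\rho\tau\rangle$, the kernel of $v+w$. So
$H_{R'}^*(\mathcal P)$ is finite dimensional as well. By
\eqref{eq:gysin-K} and its analogue for $R'$, multiplication by
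$\chi=v(v+w)$ is injective on $H_K^*(\mathcal P)$ in high degrees.

On the other hand, $\chi$ restricts to zero on $1$, $R$, and $R'$, and
to $v^2$ on $\langle\tau\rangle$. Apply the localization theorem to a
polygon model with $N$ even. Its $\tau$-fixed set is a polygon model of
$(\Lambda^a)^\tau$, so every class of $H_K^*(\mathcal P)$ is killed by a
power of $\chi$. Classes of high degree are therefore zero.
\end{proof}

\begin{proposition}[Doubling]\label{prop:doubling}
For regular $a$,
\[
 T(a)\ge T(a/2)+\dim\ker(h|_{W_a}).
\]
\end{proposition}
\begin{proof}
Let $H=H_K^*(\Lambda^a,M)$. By \eqref{eq:gysin-K}, $H/vH$ embeds in the
finite-dimensional space $B_a$. So the graded $\F[v]$-module $H$ is
finitely generated. It is the direct sum of a free module and some
number $t$ of nonzero modules of the form $\F[v]/(v^k)$. By
Lemma~\ref{lem:localization}, the free part has rank $\dim B_{a/2}$, and
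$\ker\iota_a$ is the torsion submodule. Sequence \eqref{eq:gysin-K} now
gives $\dim W_a=t$ and
\begin{equation}\label{eq:total}
 \dim B_a=\dim H/vH+\dim\ker(v|_H)=\dim B_{a/2}+2t .
\end{equation}

Let $H'\subset H$ be the image of $H_K^*(\Lambda,M)$. By naturality,
$\iota_a(H')$ is a submodule of the free module $V_{a/2}[v]$, so it is
generated by at most $\dim V_{a/2}$ elements. Lifts of these generate
$H'$ modulo $\ker\iota_a$. Since $\res$ kills $vH$, we get
$\dim\res H'\le\dim V_{a/2}+t$. Proposition~\ref{prop:classes} gives
$V_a\subset\res H'+hW_a$, and therefore
\[
 \dim V_a\le\dim V_{a/2}+2t-\dim\ker(h|_{W_a}).
\]
Subtract this from \eqref{eq:total}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We need one more published result, the local bound of Gromoll and
Meyer~\cite{GM}. \emph{If the critical circles of all iterates of a
closed geodesic are isolated, then the total dimensions of their local
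homology groups are bounded.} Here the homology of a pair of regular
sublevels enclosing one critical value, with isolated critical circles,
is the direct sum of the local groups of those circles. For coefficients
in an arbitrary field, see \cite[\S4.2]{Klingenberg} and \cite{GT}. The
choice of field does not affect the argument. By the Wang sequence, the
local homology of a circle has at most twice the dimension of that of a
transverse slice. Up to a shift in degree, the slices of the iterates
have only finitely many different local groups.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are only finitely many prime images. Two prime closed
geodesics with the same image are tangent somewhere, since transverse
crossings are isolated. They then agree up to rotation and reversal. The
lengths of closed geodesics thus form finitely many arithmetic
progressions, and each positive critical level contains finitely many
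critical circles. Reflection preserves none of these circles, because
$\gamma(t)=\gamma(t_0-t)$ would force $\dot\gamma(t_0/2)=0$.

\smallskip\noindent\emph{The function $T$ is bounded.}
Given a regular $a$, choose a regular $b\in[a+D,a+D+1]$. By
Proposition~\ref{prop:filtration}(1), $T(a)$ is the dimension of the
cokernel of $B_b\to B_a$. With \eqref{eq:dimension} this gives
\[
 T(a)\le\dim H_R^*(\Lambda^b,\Lambda^a)
 \le4n\dim H^*(\Lambda^b,\Lambda^a).
\]
The number of critical circles between these levels is bounded
independently of $a$. By the Gromoll--Meyer bound, so is the right side.
Hence $T$ has a maximum $T_{\max}$ on the regular values. As $T$ is
locally constant there, it equals $T_{\max}$ on some open interval $J$
of regular values.

\smallskip\noindent\emph{The class $h$ kills $x_r$ where it first appears.}
For odd $r$, let $c_r$ be the infimum of the levels $a$ at which $x_r$
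has nonzero restriction to $B_a$. By
Proposition~\ref{prop:filtration}(2), $|c_r-\phi(\lambda_r)|\le D$. So
the sequence $c_1,c_3,c_5,\dots$ tends to infinity with bounded steps.
We can therefore fix $k\ge1$ and an odd $r$ with $c_r\in2^kJ$.

The critical circles of length $c_r$ are interchanged in pairs by
$\rho$. They have an open neighborhood $U=U_0\sqcup\rho U_0$, where
$U_0$ is a disjoint union of tubular neighborhoods of circles. Since
$d\ge2$, we have $H_R^d(U)=H^d(U_0)=0$. By the Palais--Smale condition,
for small $\varepsilon>0$ the negative gradient flow deforms
$\{E<(c_r+\varepsilon)^2\}$ equivariantly into
\[
 \{E<(c_r-\varepsilon)^2\}\cup U .
\]
The class $x_r$ vanishes on the first of these open sets, and $h$
vanishes on the second. So $hx_r$ vanishes on their union, and hence in
$B_{c_r+\varepsilon}$.

\smallskip\noindent\emph{The contradiction.}
Choose a regular $a\in2^kJ$ with $c_r<a<c_r+\varepsilon$. The
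restriction of $x_r$ is a nonzero element of $W_a$ which is killed by
$h$. The numbers $a/2,\dots,a/2^k$ are all regular, and
Proposition~\ref{prop:doubling} gives
\[
 T(a)>T(a/2)\ge\dots\ge T(a/2^k)=T_{\max}.
\]
This is impossible, so there are infinitely many prime images.
\end{proof}

\subsection*{Sources and computational assistance}
This paper was written by Claude, an AI model. The theorem and the
doubling strategy belong to \cite{OpenAI,CDZ1}. The preprints in the
bibliography are cited for credit and comparison, and none of their
statements is assumed in the proofs.

\end{document}
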